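\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\newcommand{\simw}{\operatorname{sim-width}}
\newcommand{\lmw}{\operatorname{linear-mim-width}}
\newcommand{\lOmw}{\operatorname{linear-Omim-width}}

\title{A short proof of the hardness of recognizing graphs of small mim-width and its variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mim-width and its variants are graph parameters whose algorithmic use requires a decomposition of small width. Dupr\'e la Tour, Lafond and Ndiaye [ICALP 2026] proved that it is NP-complete to recognize graphs of sim-width, omim-width or Omim-width $1$, and graphs of mim-width at most $2$. They proved the same for the linear variants, and ruled out $2^{o(n)}$-time algorithms under the ETH. Their proof uses three constructions and, for mim-width, a long case analysis.

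We derive all of these results from one construction, with no such case analysis and with a proof that is complete from \textsc{3-SAT}. The idea is to make several copies of each point of a quartet instance, and to locate the point at an edge of the decomposition that splits its copies evenly. The same argument shows, for every fixed $k\ge 2$, that it is NP-hard to distinguish linear mim-width at most $k$ from sim-width at least $2k$. This answers a question of those authors.
\end{abstract}

\section{Introduction}

A branch decomposition splits the vertices of a graph along the edges of a tree, and it is useful for algorithms when all the resulting cuts are simple. Vatshelle's \emph{mim-width}~\cite{Vat12} measures a cut by the largest induced matching in the bipartite graph of crossing edges. A wide range of problems can be solved in polynomial time once a decomposition of constant mim-width is available~\cite{BDJ23}. Taking the edges inside the two sides into account gives three smaller parameters: \emph{sim-width}~\cite{KKST17}, \emph{omim-width}~\cite{BKR23} and \emph{Omim-width}~\cite{DLN26}. Each of the four also has a \emph{linear} variant.

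Finding a good decomposition is difficult. S{\ae}ther and Vatshelle~\cite{SV16} proved that computing mim-width is W[1]-hard, and Ziedan et al.~\cite{ZRM18} proved, in another terminology, that recognizing linear sim-width $1$ is NP-complete. Bergougnoux, Bonnet and Duron~\cite{BBD25} obtained the first NP-hardness result for constant mim-width, with threshold $1211$. Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN26} then lowered the threshold to $2$ for mim-width and to $1$ for the other variants. More recently, Bonnet~\cite{Bon26} excluded all constant approximation ratios for mim-width and sim-width, using thresholds that grow with the input.

We give a short proof of the following two theorems. The first one, and the case $k=2$ of the second one for mim-width and linear mim-width, are the main results of~\cite{DLN26}. Hardness for every $k>2$ is posed there as an open problem. ETH stands for the Exponential Time Hypothesis.

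\begin{restatable}{theorem}{thmsim}\label{thm:sim}
Let $\sigma$ be sim-width, omim-width, Omim-width, or the linear variant of one of them. Deciding whether an $n$-vertex graph $G$ has $\sigma(G)=1$ is NP-complete, and has no $2^{o(n)}$-time algorithm under the ETH.
\end{restatable}

\begin{restatable}{theorem}{thmmim}\label{thm:mim}
Fix $k\ge 2$, and let $\sigma$ be mim-width, linear mim-width, or a parameter from Theorem~\ref{thm:sim}. Deciding whether an $n$-vertex graph $G$ has $\sigma(G)\le k$ is NP-complete, and has no $2^{o(n)}$-time algorithm under the ETH. The hardness persists under the promise that $\lmw(G)\le k$ or $\simw(G)\ge 2k$.
\end{restatable}

Like~\cite{DLN26}, we go through Unrooted Quartet Consistency (\textsc{UQC}), which asks for a tree in which prescribed pairs of paths are disjoint. In~\cite{DLN26}, a violated quartet directly yields an induced matching with two edges, and most of the work goes into forcing a third edge. This takes a clique of additional vertices for linear mim-width, and a further special vertex for mim-width. The lower bound for mim-width then examines the positions of these vertices in the tree, through a claim and nine facts in the arXiv version. The two constructions also need separate upper bounds.

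We avoid this step. We replace each point by $3k$ copies, and observe that in any branch decomposition some edge has $k$ of them on each side. We regard the point as sitting on that edge. A quartet violated by these positions then yields $2k$ induced edges at once, wherever the other vertices lie. On the positive side, a single vertex order serves for all the parameters.

Several ingredients are borrowed. The path gadget, the complete joins between gadgets and the vertex order in Section~\ref{sec:sim} come from the first reduction of~\cite{DLN26}, and Lemma~\ref{lem:yes} is their upper bound for that reduction. Complete joins, and the idea of relocating a set of vertices to one edge of the tree, already appear with different gadgets in~\cite{BBD25}. The hardness of \textsc{UQC} is due to Steel~\cite{Ste92}, building on Opatrn\'y~\cite{Opa79}. We need it with linear size, so we include a shortened proof. The only outside results that we use are the NP-hardness of \textsc{3-SAT} and its lower bound under the ETH.

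\section{Preliminaries}

\subsection{Notations and Definitions}

Graphs are finite and simple. A \emph{cut} of $G$ is a partition $(A,B)$ of $V(G)$, and an edge \emph{crosses} it if it has an end in each part. A \emph{crossing matching} is a set of pairwise disjoint edges $x_1y_1,\dots,x_ry_r$ with $x_i\in A$ and $y_i\in B$. It is \emph{semi-induced} if $x_iy_j\notin E(G)$ for all $i\neq j$.

\paragraph{Width parameters.}
The \emph{mim-value} of $(A,B)$ is the largest size of a semi-induced crossing matching. Let $\mu_A$ be the largest size of such a matching whose ends in $A$ are pairwise non-adjacent, and define $\mu_B$ likewise. The \emph{Omim-value} is $\max(\mu_A,\mu_B)$, and the \emph{omim-value} is $\min(\mu_A,\mu_B)$. The \emph{sim-value} is the largest size of a crossing matching that is induced in $G$. These four values are listed in non-increasing order.

A tree is \emph{ternary} if all its nodes have degree $1$ or $3$. A \emph{branch decomposition} of $G$ is a ternary tree with leaf set $V(G)$. Deleting one of its edges splits the leaves into two \emph{sides}, which form a cut of $G$. For each of the four values, the associated \emph{width} of $G$ is the least $w$ such that all cuts of some branch decomposition have value at most $w$. The \emph{linear} width allows only \emph{caterpillars}, that is, trees whose internal nodes form a path. Hence all eight parameters $\sigma$ satisfy
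\begin{equation}\label{eq:chain}
\simw(G)\le\sigma(G)\le\lmw(G),
\end{equation}
and the six parameters of Theorem~\ref{thm:sim} are at most $\lOmw(G)$.

A \emph{prefix cut} of a vertex order is a cut $(A,B)$ in which all of $A$ precedes all of $B$. Attaching the vertices to a caterpillar in this order gives only prefix cuts and cuts with a one-vertex side. To bound a linear width by some $w\ge1$, it therefore suffices to bound the values of the prefix cuts.

For fixed $k$, the question ``$\sigma(G)\le k$?'' is in NP: guess the tree, and test all sets of $k+1$ edges against each of its cuts. So is ``$\sigma(G)=1$?'', since $\sigma(G)\ge 1$ exactly when $G$ has an edge.

The next lemma is folklore.

\begin{lemma}\label{lem:balanced}
Let $k\ge1$ and let $S$ be a set of $3k$ leaves of a ternary tree. Some edge has at least $k$ elements of $S$ on each side.
\end{lemma}

\begin{proof}
Otherwise, direct every edge away from its side that has fewer than $k$ elements of $S$, and consider a node with no outgoing edge. If it is internal, then $|S|\le 3(k-1)$. If it is a leaf, then $|S|\le k$. Both are impossible.
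\end{proof}

\subsection{Unrooted Quartet Consistency}

A \emph{quartet} $[ab\mid cd]$ on a set $P$ of \emph{points} consists of two disjoint pairs $\{a,b\}$ and $\{c,d\}$ of points. A total order on $P$ \emph{satisfies} it if $a,b<c,d$ or $c,d<a,b$. A \emph{placement} is a map from $P$ to the nodes of some tree, and we use the name of a point also for its image. A placement \emph{satisfies} $[ab\mid cd]$ if the $a$--$b$ path and the $c$--$d$ path have no common node. A set $Q$ of quartets is satisfied if each of its members is. The usual form of \textsc{UQC} places the points on distinct leaves. It is convenient here to allow arbitrary nodes, and to let points coincide.

We start from 3-CNF formulas with $n$ variables and $m\ge1$ clauses, each clause having three distinct literals. Satisfiability of such formulas is NP-hard, and under the ETH it cannot be decided in time $2^{o(n+m)}$~\cite{IPZ01}.

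\begin{theorem}[after \cite{Opa79,Ste92}]\label{thm:uqc}
From such a formula $\varphi$, one can compute in polynomial time a nonempty set $Q$ of quartets on a set $P$, with $|P|+|Q|=O(n+m)$, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then some total order on $P$ satisfies $Q$;
\item if $\varphi$ is unsatisfiable, then no placement satisfies $Q$.
\end{itemize}
\end{theorem}

\begin{proof}
We pass through \textsc{Betweenness}. An instance is a set of triples $(a,b,c)$ of distinct elements of a set $X$. A solution is a map $h\colon X\to\mathbb R$ with $h(b)$ strictly between $h(a)$ and $h(c)$ for every triple.

\emph{From formulas to triples.} We use the standard encoding around a pivot (see~\cite{Opa79,CS98}). Let $X$ consist of the literals, two elements $o$ and $f$, and two elements $w_C,z_C$ for each clause $C$. Take the triple $(v,o,\bar v)$ for each variable $v$, and for each clause $C=\ell_1\vee\ell_2\vee\ell_3$ take
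\[
(\ell_1,w_C,\ell_2),\qquad (w_C,z_C,\ell_3),\qquad (z_C,o,f).
\]
Given a solution $h$, translate and reflect it so that $h(f)<h(o)=0$. Declaring the literals with $h>0$ true defines a truth assignment. For each clause we have $h(z_C)>0$, hence $h(w_C)>0$ or $h(\ell_3)>0$, hence one of its literals is true.

Conversely, given a satisfying assignment, set $h(o)=0$ and $h(f)=-1$. Give the literals distinct values, positive for the true ones and negative for the others. Choose $h(w_C)\ne h(\ell_3)$ strictly between $h(\ell_1)$ and $h(\ell_2)$, and positive if $\ell_1$ or $\ell_2$ is true. Then one of $h(w_C),h(\ell_3)$ is positive, so we can choose $h(z_C)>0$ strictly between them.

\emph{From triples to quartets.} Let $P$ consist of two points $s,t$ and of two points $x,x'$ for each $x\in X$. Let $Q$ consist of
\[
[sx\mid x't]\ \text{ for each } x\in X,\qquad
[aa'\mid bc]\text{ and }[ab\mid cc']\ \text{ for each triple }(a,b,c).
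\]
If $x_1,\dots,x_r$ lists $X$ by non-decreasing value in a solution, then the order $s,x_1,x_1',\dots,x_r,x_r',t$ satisfies $Q$.

Conversely, suppose that a placement in a tree $T$ satisfies $Q$. Let $L$ be the $s$--$t$ path, and let $h(p)$ be the node of $L$ nearest to $p$. For $x\in X$, the node $h(x)$ is on the $s$--$x$ path and $h(x')$ is on the $x'$--$t$ path. Thus $h(x)\neq h(x')$, and so the $x$--$x'$ path contains $h(x)$.

Now take a triple $(a,b,c)$, and let $y$ be the node common to the $a$--$b$, $b$--$c$ and $a$--$c$ paths. By $[aa'\mid bc]$, the $a$--$a'$ path avoids $y$, so $a$ and $h(a)$ lie in one component of $T-y$. Likewise, $c$ and $h(c)$ lie in one component. By the choice of $y$, these two components are different and neither contains $b$. Therefore $L$ passes through $y$ between $h(a)$ and $h(c)$, and $h(b)=y$. Numbering the nodes along $L$ turns $h$ into a solution, so $\varphi$ is satisfiable.
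\end{proof}

\section{Sim-width, omim-width and Omim-width}\label{sec:sim}

We now describe the only graph construction of the paper. This section uses it with $k=1$, and the next one with $k\ge2$.

Fix $k\ge1$ and a nonempty set $Q$ of quartets on $P$. For each point $p$, let $S_p$ be a set of $3k$ new vertices, the \emph{copies} of $p$. A \emph{selection} for a quartet $[ab\mid cd]$ is a set $M$ of $2k$ pairwise disjoint pairs of copies, of which $k$ join $S_a$ to $S_b$ and $k$ join $S_c$ to $S_d$. The graph $G_k$ is defined as follows.

\begin{itemize}
\item \textbf{Vertices:} Take all the copies. For every selection $M$ for a quartet of $Q$, and every copy $v$ occurring in $M$, add a vertex $v^M$. These $4k$ vertices form the \emph{gadget} of $M$.
\item \textbf{Edges:} For every selection $M$ and every pair $\{v,w\}\in M$, add the path
\[
v - v^M - w^M - w.
\]
We call these the \emph{paths of $M$}. Finally, join any two vertices that belong to different gadgets.
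\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle, draw, minimum size=0.8cm, inner sep=1pt, font=\small}]
\foreach \pos/\lv/\lw/\id in {0/a_1/b_4/1, 2.7/a_5/b_2/2, 6.2/c_2/d_3/3, 8.9/c_3/d_6/4}{
  \node (v\id) at (\pos,1.4) {$\lv$};
  \node (w\id) at (\pos+1.3,1.4) {$\lw$};
  \node[fill=gray!20] (gv\id) at (\pos,0) {$\lv^M$};
  \node[fill=gray!20] (gw\id) at (\pos+1.3,0) {$\lw^M$};
  \draw (v\id) -- (gv\id) -- (gw\id) -- (w\id);
}
\end{tikzpicture}
\caption{The paths of one selection $M$ for $[ab\mid cd]$ when $k=2$. The white vertices are copies, and the gray vertices form the gadget of $M$.}
\end{figure}

The $2k$ paths of a selection are pairwise disjoint, and no edge of $G_k$ joins two of them. The number of selections for a quartet depends only on $k$. Hence, for fixed $k$, the graph $G_k$ has $O(|P|+|Q|)$ vertices and can be built in polynomial time.

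\begin{proposition}\label{prop:sim}
If no placement satisfies $Q$, then $\simw(G_k)\ge 2k$ for every $k\ge1$. If a total order satisfies $Q$, then $\lOmw(G_1)=1$.
\end{proposition}

Each half is proved in its own lemma.

\begin{lemma}\label{lem:no}
If $\simw(G_k)<2k$, then some placement satisfies $Q$.
\end{lemma}

\begin{proof}
Let $T$ be a branch decomposition whose cuts all have sim-value less than $2k$. For each point $p$, Lemma~\ref{lem:balanced} gives an edge $e_p$ with at least $k$ copies of $p$ on each side. Subdivide every edge of $T$ once, and place $p$ at the midpoint of $e_p$.

Suppose that the $a$--$b$ path meets the $c$--$d$ path for some $[ab\mid cd]\in Q$. Then they share the midpoint of some edge $e$ of $T$. Indeed, if they meet at an original node of $T$, then each of them uses two of the three edges at that node.

Since the midpoint of $e$ is on the $a$--$b$ path, one side of $e$ contains a whole side of $e_a$, and the other contains a whole side of $e_b$. This remains true when $e$ equals $e_a$ or $e_b$. So $e$ separates $k$ copies of $a$ from $k$ copies of $b$. In the same way, it separates $k$ copies of $c$ from $k$ copies of $d$. Pairing up these copies gives a selection $M$ such that every path of $M$ has its ends on opposite sides of $e$. One crossing edge from each path gives an induced matching of size $2k$, a contradiction.
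\end{proof}

For the upper bounds, suppose that a total order $<$ on $P$ satisfies $Q$. We define an order on $V(G_k)$. Let $M$ be a selection for $[ab\mid cd]$, where the points are named so that $a,b<c,d$. Its $k$ paths between $S_a$ and $S_b$ are its \emph{left paths}, and the other $k$ are its \emph{right paths}. The \emph{block} of a copy $v$ consists of $v$ and its neighbors, which are the vertices $v^M$.

List the vertices block by block, with the blocks of copies of $p$ before those of copies of $q$ whenever $p<q$. Inside the block of $v$, put $v^M$ after $v$ if it is on a left path, and before $v$ if it is on a right path. All other choices are arbitrary. Note that, for each selection, all vertices of its left paths precede all vertices of its right paths.

\begin{claim}\label{claim:one}
Let $N$ be a crossing matching of a prefix cut of this order.
\begin{enumerate}
\item[(i)] At most one vertex covered by $N$ is a copy.
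\item[(ii)] If all gadget vertices covered by $N$ lie in the same gadget, then $|N|\le k$.
\end{enumerate}
\end{claim}

\begin{proof}
If $N$ covers a copy, then the cut splits the block of that copy. A prefix cut splits at most one block, which proves (i).

For (ii), let $M$ be the selection of the gadget. Every edge of $N$ lies on a path of $M$. The cut cannot split both a left path and a right path of $M$, so at most $k$ paths contain edges of $N$. Two disjoint edges on one path would cover both of its ends, contrary to (i).
\end{proof}

\begin{lemma}\label{lem:yes}
If a total order satisfies $Q$, then $\lOmw(G_1)=1$.
\end{lemma}

\begin{proof}
The width is at least $1$ because $G_1$ has an edge. Suppose that a prefix cut $(A,B)$ has Omim-value at least $2$. Reversing $<$ and the vertex order exchanges left and right and preserves the rules above. We may thus assume that there is a semi-induced crossing matching $\{x_1y_1,x_2y_2\}$ whose ends $x_1,x_2\in A$ are non-adjacent.

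Consecutive vertices in the sequence $y_2,x_1,x_2,y_1$ are non-adjacent. If $x_1$ and $x_2$ are both gadget vertices, then all gadget vertices in the sequence lie in the same gadget, contradicting Claim~\ref{claim:one}(ii).

So we may assume that $x_1$ is a copy $v$, and then $y_1=v^M$ for some $M$. As $v$ precedes $v^M$, they are on the left path of $M$. By Claim~\ref{claim:one}(i), $x_2$ is a gadget vertex. It is neither equal nor adjacent to $v^M$, so it is on the right path of $M$. But then $x_2\in A$ comes after $v^M\in B$, which is impossible.
\end{proof}

This proves Proposition~\ref{prop:sim}, and the first theorem follows.

\thmsim*

\begin{proof}
Membership in NP was noted above. Given a formula $\varphi$, apply Theorem~\ref{thm:uqc} and build $G_1$. Recall that $\simw(G_1)\le\sigma(G_1)\le\lOmw(G_1)$. By Proposition~\ref{prop:sim}, we have $\sigma(G_1)=1$ if $\varphi$ is satisfiable, and $\sigma(G_1)\ge2$ otherwise. The number of vertices of $G_1$ is linear in the number of variables and clauses of $\varphi$, which gives the bound under the ETH.
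\end{proof}

\section{Mim-width and linear mim-width}

We keep the graph $G_k$ and its vertex order. The lower bound is already given by Lemma~\ref{lem:no}, so only the upper bound remains.

\begin{proposition}\label{prop:mim}
Let $k\ge2$. If a total order satisfies $Q$, then $\lmw(G_k)\le k$.
\end{proposition}

\begin{proof}
Let $N=\{x_1y_1,\dots,x_ry_r\}$ be a semi-induced crossing matching of a prefix cut. We may assume that $r\ge3$. For distinct indices $i,j,\ell$, consecutive vertices in the cyclic sequence
\[
x_i,\ y_j,\ x_\ell,\ y_i,\ x_j,\ y_\ell
\]
are non-adjacent. At most one of the six is a copy, by Claim~\ref{claim:one}(i). After removing it, we still have a sequence in which consecutive vertices are non-adjacent, so the remaining vertices all lie in one gadget. Any two vertices covered by $N$ appear together in such a cyclic sequence. Hence all gadget vertices covered by $N$ lie in the same gadget, and $r\le k$ by Claim~\ref{claim:one}(ii).
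\end{proof}

\thmmim*

\begin{proof}
Membership in NP was noted above. Given a formula $\varphi$, apply Theorem~\ref{thm:uqc} and build $G_k$. If $\varphi$ is satisfiable, then $\lmw(G_k)\le k$ by Proposition~\ref{prop:mim}. Otherwise $\simw(G_k)\ge2k>k$ by Lemma~\ref{lem:no}. By~\eqref{eq:chain}, $\sigma(G_k)\le k$ if and only if $\varphi$ is satisfiable. For fixed $k$, the number of vertices is again linear in the number of variables and clauses, which gives the bound under the ETH.
\end{proof}

\section{Open problems}

Theorems~\ref{thm:sim} and~\ref{thm:mim} cover every positive threshold for the eight parameters, except for mim-width $1$ and linear mim-width $1$. Our construction does not settle these two cases, because edges between different gadgets can form semi-induced matchings of size $2$.

Theorem~\ref{thm:mim} separates linear mim-width at most $2$ from sim-width at least $4$. Can $4$ be replaced by an arbitrary constant? This would rule out the XP approximation algorithms asked about in~\cite{BBD25}, unless $\mathrm{P}=\mathrm{NP}$.

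Finally, using every selection keeps the proof short, but the constant in the size of $G_k$ is much larger than in~\cite{DLN26}. How few selections per quartet are enough?

\end{document}
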